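\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\core}{\mathrm{core}}

\begin{document}
\title{Which generalizations of the $(n,k)$-star graphs are Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sweet, Li, Cheng, Lipt\'ak and Steffy determined the $(n,k)$-star graphs that are Cayley. We extend their classification to all graphs defined by swapping symbols between adjacent boxes of prescribed capacities. For $n>2k$, $n\ge13$ and $(n,k)\ne(33,4)$, we show that their answer holds for every connected $\Sym_n$-invariant graph on the $k$-permutations whose edges replace at most one symbol. We also find the Cayley deficiency of every $(n,k)$-star graph.
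\end{abstract}

\maketitle

\section{Introduction}
Let $\Delta$ be a connected simple graph on $m\ge2$ vertices, called \emph{boxes}, and give box $i$ a \emph{capacity} $\lambda_i\ge1$. Put $n=\sum\lambda_i$, and call the elements of $[n]=\{1,\dots,n\}$ \emph{symbols}. The vertices of the \emph{swap graph} $\Gamma(\Delta,\lambda)$ are the maps $f:[n]\to V(\Delta)$ that put exactly $\lambda_i$ symbols in box $i$. Two vertices are adjacent if they differ by swapping two symbols that lie in adjacent boxes. We list the parts of $\lambda$ in any order, with exponents for repetitions. A box of capacity $1$ is a \emph{unit} box, and any other box is \emph{large}.

For $\lambda=(n-k,1^k)$ the vertices are the $P(n,k)=n!/(n-k)!$ $k$-permutations of $[n]$. A star centered at a unit box then gives the $(n,k)$-star graph $S_{n,k}$, a complete graph gives the arrangement graph, and a path ending at the large box gives the $(n,k)$-bubble-sort graph. Other choices of $\lambda$ give the Johnson graphs ($m=2$), the multislices ($\Delta$ complete), and the graphs of all permutohedra with repeated coordinates ($\Delta$ a path).

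All these graphs are connected and vertex-transitive. The Cayley graphs among them have been determined for three families: Johnson graphs by Dobson and Malni\v c \cite{DoM} (see also Jones and Jajcay \cite{JJ}), $(n,k)$-star graphs by Sweet, Li, Cheng, Lipt\'ak and Steffy \cite{SLCLS}, and arrangement graphs by Yin, Feng, Zhou and Guo \cite{YFZG}. The method goes back to Godsil \cite{G}. It combines the classification of homogeneous groups with the following criterion.

\begin{theorem}[Sabidussi \cite{S58}]\label{sab}
A connected graph $\Gamma$ is Cayley if and only if some subgroup of $\Aut(\Gamma)$ is regular on the vertices.
\end{theorem}

Our first result settles the question for all swap graphs, and so contains those three classifications. Let $K$ be the group of automorphisms of $\Delta$ that preserve capacities. Let $w$ be the largest number such that $K$ contains the symmetric group on some $w$ unit boxes, fixing all other boxes. The letter $q$ denotes a prime power greater than $2$.

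\begin{theorem}\label{main}
The graph $\Gamma(\Delta,\lambda)$ is Cayley exactly in the following cases:
\begin{itemize}
\item[(a)] $\lambda=(1^n)$, $(2,1^{n-2})$ or $(n-1,1)$;
\item[(b)] $\lambda=(q-2,1^2)$, $(q-2,1^3)$, $(7,1^4)$ or $(7,1^5)$;
\item[(c)] $\lambda=(q-2,2)$ or $(q-2,2,1)$, with $q\equiv3\pmod4$;
\item[(d)] $\lambda=(2,2)$, $(5,3)$, $(29,3)$, $(5,3,1)$, $(29,3,1)$ or $(5,2,1,1)$;
\item[(e)] $\lambda=(5,1^4)$ with $w\ge2$, $\lambda=(29,1^4)$ with $w\ge3$, $\lambda=(3,1^6)$ with $w\ge5$, or $\lambda\in\{(3,1^{29}),(3,1^{30})\}$ with $w\ge29$;
\item[(f)] $\lambda=(3,1^5)$ with $|K|$ divisible by $5$.
\end{itemize}
\end{theorem}

The answer depends on $\Delta$ for only six shapes, which suggests that the precise adjacency rule hardly matters. Call a graph on the $k$-permutations \emph{invariant} if every permutation of the symbols induces an automorphism. Say that it has \emph{overlap} $c$ if any two adjacent vertices have at least $c$ symbols in common, in any positions. Thus $S_{n,k}$ has overlap $k-1$. Some overlap must be assumed, since complete graphs are Cayley. Our second result makes no other assumption on the edges of a connected invariant graph, and none on its automorphism group, which can be far larger than $\Sym_n\times\Sym_k$.

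\begin{theorem}\label{general}
Let $n\ge13$ and $1\le c<k<n/2$.

(i) Let $\Gamma$ be a connected invariant graph with overlap $c$ on the $k$-permutations of $[n]$. The order of any vertex-transitive subgroup of $\Aut(\Gamma)$ is divisible by the order of some $(c+1)$-homogeneous subgroup of $\Sym_n$.

(ii) Some such graph is Cayley if and only if $\Sym_n$ has a $(c+1)$-homogeneous subgroup whose order divides $P(n,k)$.
\end{theorem}

The bound $k<n/2$ is sharp (Remark \ref{sharp}). We do not treat the finitely many cases with $n\le12$.

Both theorems have a quantitative side. The \emph{Cayley deficiency} $d(\Gamma)$ is the least order of a vertex stabilizer in a vertex-transitive group of automorphisms \cite{S64,G,JJ}, so $\Gamma$ is Cayley if and only if $d(\Gamma)=1$. Let $\sigma(n,k)$ be the least value of $|H|/P(n,k)$ over all $k$-transitive groups $H\le\Sym_n$. It can be read from the known list of these groups. For example, if $4\le k\le n-2$, then $\sigma(n,k)=(n-k)!/2$, except that
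\[
\sigma(11,4)=\sigma(12,5)=1,\quad \sigma(12,4)=8,\quad \sigma(23,4)=\sigma(24,5)=48,\quad \sigma(24,4)=960 .
\]

\begin{theorem}\label{deficiency}
(i) For $2\le k\le n-2$ we have $d(S_{n,k})=\sigma(n,k)$, except for $(n,k)=(9,4)$, $(9,6)$, $(33,4)$, $(33,30)$, where $d(S_{n,k})=1$.

(ii) Let $\Gamma$ be as in Theorem \ref{general}. If $c=k-1$ and $(n,k)\ne(33,4)$, then $d(\Gamma)=d(S_{n,k})$; in particular, $\Gamma$ is Cayley if and only if $S_{n,k}$ is. If $c\ge3$ and $n\notin\{23,24,33\}$, then $d(\Gamma)=(n-k)!/2$.
\end{theorem}

We compute the automorphism group of a swap graph in \S2 and collect facts on permutation groups in \S3. Several of these depend on the classification of finite simple groups. Theorems \ref{main}, \ref{general} and \ref{deficiency} are proved in \S4, \S5 and \S6. The overall plan of \S4 follows \cite{SLCLS}, while \S5 needs a different argument.

\section{The automorphism group of $\Gamma(\Delta,\lambda)$}
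The group $\Sym_n\times K$ acts on $\Gamma=\Gamma(\Delta,\lambda)$ by $(\mu,\nu)f=\nu f\mu^{-1}$. We show that there are no other automorphisms when $n\ge5$ and some box is large. For star graphs and arrangement graphs this is in \cite{SLCLS,YFZG}. The use of line graphs is borrowed from work on the case $\lambda=(1^n)$ \cite{Ga,GM}.

\subsection{The neighborhood of a vertex}
For a vertex $f$, let $\Delta_f$ be the connected graph on $[n]$ in which $xy$ is an edge if $f(x)f(y)$ is an edge of $\Delta$. The neighbors of $f$ are the vertices $f_{xy}=f\circ(x\,y)$, one for each edge $xy$ of $\Delta_f$.

\begin{lemma}\label{local}
Let $e,e'$ be distinct edges of $\Delta_f$.

(i) If $e=xy$, $e'=xz$ and $f(y)=f(z)$, then $f_e$ is adjacent to $f_{e'}=(f_e)_{yz}$.

(ii) If $e=xy$, $e'=xz$ and $f(y)\ne f(z)$, then $f_e,f_{e'}$ are not adjacent. Their common neighbors are $f$, $(f_e)_{xz}$, $(f_e)_{yz}$ if $yz$ is an edge of $\Delta_f$, and only $f$ otherwise.

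(iii) If $e,e'$ are disjoint, then $f_e,f_{e'}$ are not adjacent and have two or four common neighbors. Of these, only $(f_e)_{e'}$ is neither equal nor adjacent to $f$.
\end{lemma}
\begin{proof}
Part (i) is immediate. In (ii), $f_e$ and $f_{e'}$ differ exactly at $x,y,z$, so a common neighbor agrees with $f$ elsewhere. The six vertices that do so induce $K_{3,3}$ if $yz$ is an edge, and a hexagon otherwise.

In (iii), write $e=xy$ and $e'=x'y'$. Now $f_e$ and $f_{e'}$ differ at four symbols, and a path of length two between them swaps these in two disjoint pairs. The pairing $\{e,e'\}$ gives $f$ and $(f_e)_{e'}$. The pairing $\{xx',yy'\}$ works only if $f(x)=f(x')$ and $f(y)=f(y')$, and then gives $f_{xy'}$ and $f_{x'y}$. The third pairing is similar, and the last two cannot both work.
\end{proof}

\begin{lemma}\label{theta}
Let $n\ge5$ and $\phi\in\Aut(\Gamma)$. For each vertex $f$, a unique $\theta_f\in\Sym_n\times K$ agrees with $\phi$ on $f$ and its neighbors.
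\end{lemma}
\begin{proof}
By Lemma \ref{local}, $e$ and $e'$ are disjoint if and only if $f_e,f_{e'}$ are nonadjacent with an even number of common neighbors. So $\phi$ induces an isomorphism between the line graphs of $\Delta_f$ and $\Delta_{\phi f}$. For connected graphs on at least five vertices, Whitney's theorem \cite{W} says that such a map is induced by a unique isomorphism $\mu:\Delta_f\to\Delta_{\phi f}$. Two symbols $y,z$ share a box under $f$ if and only if $f_{xy}$ and $f_{xz}$ are adjacent for some common neighbor $x$ of $y$ and $z$. Hence $\mu$ carries the contents of boxes to the contents of boxes, and $\phi f=\nu f\mu^{-1}$ for a unique $\nu\in K$. Take $\theta_f=(\mu,\nu)$.
\end{proof}

\subsection{Determining the group}
\begin{theorem}\label{aut}
If $n\ge5$ and $\lambda\ne(1^n)$, then $\Aut(\Gamma(\Delta,\lambda))=\Sym_n\times K$.
\end{theorem}
\begin{proof}
Fix $\phi\in\Aut(\Gamma)$ and a large box $r$. The edges of $\Delta$ whose ends are at different distances from $r$ form a connected spanning subgraph, whose swap graph is connected. So it suffices to prove $\theta_f=\theta_g$ when $g=f_{xy}$ and the boxes $a=f(x)$, $b=f(y)$ are at different distances from $r$.

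We may assume $\theta_f=1$. Then $\theta_g=(\mu,\nu)$ fixes $f$ and $g$, so $\mu$ is an automorphism of $\Delta_f$ preserving $\{x,y\}$, and $\phi(g_e)=g_{\mu e}$ for every edge $e$ of $\Delta_g$. By Lemma \ref{local}(iii), $\mu$ preserves each edge of $\Delta_f-\{x,y\}$. Hence it fixes pointwise each component of that graph with at least three vertices.

\smallskip\noindent\emph{Claim}: if $\mu$ moves a symbol in a component $W$ of $\Delta_f-\{x,y\}$, then $|W|=2$ and $\mu$ interchanges $x$ and $y$.

\smallskip\noindent\emph{Proof of claim}: we have $|W|\le2$, and $\mu$ moves all of $W$. By symmetry, suppose $z\in W$ is adjacent to $x$. Put $z'=\mu z$, $c=f(z)$, $c'=f(z')=\nu c$, and $h=f_{xz}$. If $c=b$, then $\phi$ fixes $h=g_{yz}$. If $c$ is adjacent to $b$, then $\phi$ preserves $\{g_{xz},g_{yz}\}$ by Lemma \ref{local}(ii). Either would give $z'=z$. So $b$ and $c$ are at distance $2$, and $h$ is opposite to $g_{yz}$ on a hexagon. Therefore at least two paths of length three join $u=\phi(g_{yz})$ to $h$. Below we record a vertex by its values at $(x,y,z,z')$, so that $h=(c,b,a,c')$.

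Suppose $\mu$ fixes $x$ and $y$, so $u=(b,c',c,a)$. The neighbors of $c$ are among $a$ and $c'$, and $c'$ is at distance $2$ from $b$. Thus $a$ is the only common neighbor of $b$ and $c$, and, applying $\nu$, of $b$ and $c'$. To pass from $u$ to $h$ the four symbols must travel a total distance $2+2+1+1=6$ in $\Delta$. Three swaps supply exactly six moves, so only these symbols move, along shortest paths. Only $x$ and $y$ cross the edge $ab$, so they are swapped with each other, after the first move of $y$ and before the second move of $x$. The swaps are forced to be $yz'$, $xy$, $xz$ in this order. The path is unique, a contradiction.

Suppose $\mu$ interchanges $x,y$ and $|W|=1$. Then $c$ and $c'$ are leaves of $\Delta$ attached to $a$ and $b$, and $u=(c',a,c,b)$. The total distance is $3+1+1+1=6$, and $x$ must be swapped with $z'$, $y$, $z$ in turn. The path is again unique. This proves the claim.
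\smallskip

It remains to rule out that $\mu$ interchanges $x$ and $y$, in which case $\nu$ interchanges $a$ and $b$. If $b$ held another symbol $z$, then $\phi$ would fix $f_{xz}=g_{yz}$, and $\mu$ would preserve $\{y,z\}$, which is false. So $a$ and $b$ are unit boxes. The symbols in $r$ are pairwise nonadjacent and have the same neighbors in $\Delta_f$, so none lies in a component of size two. By the claim, $\nu$ fixes $r$. This contradicts the choice of $a$ and $b$. Hence $\mu=1$ and $\nu=1$.
\end{proof}

\section{Homogeneous groups and factorizations}
A subgroup of $\Sym_n$ is \emph{$t$-homogeneous} if it has one orbit on $t$-subsets. We use Jordan's theorem freely: a primitive subgroup of $\Sym_n$ containing a $3$-cycle, or a $p$-cycle for a prime $p\le n-3$, contains $A_n$ \cite[\S3.3]{DM}.

\begin{lemma}[\cite{LW,K}]\label{hom}
Let $H\le\Sym_n$ be $t$-homogeneous with $2\le t\le n/2$. Then $H$ is primitive and $(t-1)$-homogeneous. If it is not $t$-transitive, the possibilities are:

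(i) $t=2$ and $n$ is a prime power;

(ii) $t=3$, and either $PSL(2,q)\le H\le P\Gamma L(2,q)$ with $n-1=q\equiv3\pmod4$, or $H$ is $AGL(1,8)$, $A\Gamma L(1,8)$ or $A\Gamma L(1,32)$;

(iii) $t=4$, and $H$ is $PSL(2,8)$, $P\Gamma L(2,8)$ or $P\Gamma L(2,32)$, of order $4\binom94$, $12\binom94$ or $4\binom{33}4$.
\end{lemma}

\begin{lemma}[{\cite[Chapter 7]{DM}, \cite[\S3]{SLCLS}}]\label{trans}
A $3$-transitive group of degree $n$ not containing $A_n$ lies between $PSL(2,q)$ and $P\Gamma L(2,q)$ with $n=q+1$, or is $AGL(e,2)$ with $n=2^e$, $2^4.A_7$ with $n=16$, $M_{11}$ with $n=12$, $M_{22}.2$ with $n=22$, or a Mathieu group $M_n$. It is $4$-transitive only if it is $M_n$ with $n=11,12,23,24$, and $5$-transitive only if moreover $n=12,24$. It is never $6$-transitive. For $2\le t\le n-3$, a sharply $t$-transitive group of degree $n$ exists if and only if $(n,t)$ is $(q,2)$, $(q+1,3)$, $(11,4)$ or $(12,5)$.
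\end{lemma}

We shall use that $n!/|M_n|$ equals $7!$ for $n=11,12$, and $19!/48$ for $n=23,24$.

\begin{lemma}[{\cite[Theorem D]{LPS}}]\label{fact}
Let $n\ge11$, and suppose $A_n$ or $\Sym_n$ is a product of two subgroups not containing $A_n$. Then for some $1\le r\le5$, one factor lies between $A_{n-r}$ and $\Sym_{n-r}\times\Sym_r$, and the other is $r$-homogeneous.
\end{lemma}

A permutation group is \emph{quasiprimitive} if all its nontrivial normal subgroups are transitive.

\begin{lemma}[Xia \cite{X}]\label{xia}
Suppose a quasiprimitive group has a transitive nonregular subgroup isomorphic to $A_n$, with $n\ge13$. Then it is almost simple, and its socle is one of the following: the alternating group on the permuted set; the given subgroup $A_n$; or a group $A_{n+r}$, $1\le r\le5$, whose point stabilizers are $r$-transitive on the $n+r$ letters.
\end{lemma}

\begin{lemma}\label{35}
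A permutation group of degree at most $11$ and order divisible by $35$ contains $\Alt(O)$ for one of its orbits $O$ with $|O|\ge7$.
\end{lemma}
\begin{proof}
The group contains a $7$-cycle, supported in an orbit $O$. The group induced on $O$ is primitive since $7>|O|/2$. Its order is divisible by $5$, since at most four points lie outside $O$. It contains $\Alt(O)$: apply Jordan's theorem with $p=7$ if $|O|\ge10$ and with $p=5$ if $|O|=8,9$, and recall that the transitive groups of degree $7$ other than $A_7,\Sym_7$ have order dividing $168$. The lemma follows because the group induced outside $O$ is solvable.
\end{proof}

For a vertex-transitive group $G\le\Sym_n\times K$, let $H$ be its projection to $\Sym_n$ and put $T=G\cap K$, so that $|G|=|H||T|$. Let $Y\le\Sym_n$ be the stabilizer of an unordered set partition of shape $\lambda$.

\begin{lemma}\label{proj}
(i) $\Sym_n=HY$, so $|\Sym_n:Y|$ divides $|H|$. If $t$ is the total capacity of a $K$-invariant set of boxes, then $H$ is $t$-homogeneous.

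(ii) If $H$ is almost simple and some prime divides $|H|$ but not $|K|$, then $\mathrm{soc}(H)\times T\le G$.
\end{lemma}
\begin{proof}
For (i), $K$ changes neither the unordered partition defined by a vertex nor the set of symbols in a $K$-invariant set of boxes. For (ii), $G\cap\Sym_n$ is normal in $H$ of index dividing $|K|$, so it is nontrivial.
\end{proof}

Groups that are transitive on unordered partitions are studied in \cite{DoM,AAC}. We derive what we need directly.

\section{Proof of Theorem \ref{main}}
If $m=2$, then $\Gamma$ is a complete graph or a Johnson graph, and the theorem is known \cite{DoM}, \cite[Theorem 1.1]{JJ}. Assume $m\ge3$. We first prove that the list is complete. Suppose $\Gamma$ is Cayley and $\lambda$ is not in (a), so that $n\ge5$. By Theorems \ref{sab} and \ref{aut} there is a regular group $G\le\Sym_n\times K$. Since $|G|=n!/\prod\lambda_i!\le n!/4$, the group $H$ does not contain $A_n$. Let $s$ be the largest capacity. For a partition $\kappa$ write $\kappa!=\prod\kappa_i!$.

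We often contradict regularity as follows. Suppose $\nu$ fixes the large boxes. If these can be filled with whole cycles of $\mu$ so that the remaining cycles have the cycle type of $\nu$ on the unit boxes, then $(\mu,\nu)$ fixes a vertex. We then say that $\mu$ \emph{matches} $\nu$. Note that $PSL(2,8)$ has elements of cycle types $2^41$ and $3^3$.

\subsection{The case $s>n/2$}
Write $\lambda=(s,\kappa)$, where $\kappa$ is a partition of $t=n-s$ with at least two parts. Then $H$ is $t$-homogeneous and $|H||T|=P(n,t)/\kappa!$. If $H$ is $t$-transitive, then it is sharply so and $\kappa=(1^t)$, which gives (b). Otherwise we apply Lemma \ref{hom}. If $t=2$, we get (b). If $t=3$, then in every case $n-1$ is a prime power congruent to $3$ modulo $4$, and we get (b) or (c).

If $t=4$, then $n\in\{9,33\}$ and $h|T|=24/\kappa!$, where $h=|H|/\binom n4\in\{4,12\}$. This excludes $\kappa=(2,2)$. The case $\kappa=(3,1)$ is in (d). If $\kappa=(2,1,1)$, then $6\mid h$ by Lemma \ref{proj}(i), so $n=9$, as in (d). Finally let $\kappa=(1^4)$. If $h=4$, then $T\le\Sym_4$ has order $6$, so $w\ge3$. If $h=12$, then $n=9$, $|T|=2$, and $PSL(2,8)\times T\le G$. An involution of $PSL(2,8)$ matches a double transposition, so $T$ is generated by a transposition and $w\ge2$. Both outcomes are in (e).

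\subsection{The case $s\le n/2$: a reduction}
First let $n\le6$. The shape $(3,1^3)$ is in (b). The others are $(2,2,1)$, $(2^3)$, $(2,2,1,1)$ and $(3,2,1)$. For these, $|H|$ is a multiple of $15,15,45,60$ and a divisor of $30,90,180,60$, respectively. A subgroup of $\Sym_6$ of order divisible by $15$ has order $60$, $120$, $360$ or $720$. Only $(3,2,1)$ survives, and then $H$ is $3$-homogeneous of order $60$, contrary to Lemma \ref{hom}.

Now let $n\ge7$, and let $k$ be the number of unit boxes.

\begin{lemma}
We have $k\ge5$ and $n-k\le5$.
\end{lemma}
\begin{proof}
We first show that $H$ has no orbit $O$ with $|O|>n/2$ and $\Alt(O)\le H$. Otherwise $O\ne[n]$, and $Y$ is $(n-|O|)$-homogeneous. As $Y$ is not $2$-homogeneous, $|O|=n-1$ and $Y$ is transitive, so $\lambda=(s^m)$. From $|G|\ge(n-1)!/2$ we get $(s!)^m\le2sm$. This forces $\lambda=(2^4)$ and $G\cong A_7$. But then $G$ projects trivially to $K\le\Sym_4$, so it cannot change the box of the symbol outside $O$. This contradicts transitivity.

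If $n\ge11$, Lemma \ref{fact} now gives $A_{n-r}\le Y$ with $r\le5$. The symbols of a $3$-cycle in $Y$ lie in one part or in three singleton parts. Since $n-r>s$, all $n-r$ symbols are singletons, as required.

If $7\le n\le10$, Lemma \ref{35} shows that $35\nmid|H|$. Suppose $k\le4$. Since $s\le n/2$ and $m\ge3$, we have $7\nmid|Y|$ and $25\nmid|Y|$, and also $5\nmid|Y|$ if $n\le9$. Hence $35$ divides $|\Sym_n:Y|$, contrary to Lemma \ref{proj}(i). So $k\ge5\ge n-k$.
\end{proof}

Thus $\lambda=(\kappa,1^k)$, where $\kappa$ is $(3)$, $(4)$, $(2,2)$, $(5)$ or $(3,2)$. Put $t=n-k\le n/2$. The group $H$ is $t$-homogeneous, hence $3$-homogeneous, and $|H||T|=n!/\kappa!$.

\subsection{The case $s\le n/2$ and $k\ge11$}
Let $L\le\Sym_k$ be the group induced by $G$ on the unit boxes. Use a fixed vertex to identify these boxes with the set $U$ of symbols in them, and let $J\le\Sym_k$ be the group induced on $U$ by its stabilizer in $H$. Transitivity of $G$ gives $\Sym_k=LJ$.

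The group $J$ does not contain the alternating group on $k-5$ symbols. If it did, then, as $|A_{k-5}|>t!$ and $A_{k-5}$ is simple, this subgroup would be induced by elements fixing all symbols outside $U$. Then $H$ would contain a $3$-cycle, and hence $A_n$. By Lemma \ref{fact}, therefore, $A_{k-r}\trianglelefteq L$ and $J$ is $r$-homogeneous for some $0\le r\le5$. So $H$ is $(t+r)$-homogeneous. It is not $6$-homogeneous and $n-t-r\ge6$, so $t+r\le5$ and $k-r\ge9$.

By Lemmas \ref{hom} and \ref{trans}, $A_{k-r}$ is not a composition factor of $H\cong G/T$. Hence the image of $T$ in $L$ contains it, and
\[
|H|\le\frac{2P(n,t+r)}{\kappa!}<P(n,t+r).
\]
Thus $H$ is not $(t+r)$-transitive, and Lemma \ref{hom} applies with $n\ge14$.

If $t+r=3$, then $\kappa=(3)$ and $|H|\le P(n,3)/3$. So $H=A\Gamma L(1,32)$, $\lambda=(3,1^{29})$ and $|T|=29!$.

If $t+r=4$, then $H=P\Gamma L(2,32)$. The displayed bound excludes $\kappa=(4)$, and $\kappa=(2,2)$ is excluded because $3\binom{33}4\nmid|H|$. So $\lambda=(3,1^{30})$, $r=1$, $T\le\Sym_{29}$ and $|T|=29!$.

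In both cases $w\ge29$, as in (e).

\subsection{The case $s\le n/2$ and $5\le k\le10$}
Here $8\le n\le15$. By Lemmas \ref{hom} and \ref{trans}, $n\ne13,15$, while $n=14$ would force $t=3$ and $k=11$. The same lemmas give the possible groups $H$ in the remaining degrees.

If $n=8$, then $\lambda=(3,1^5)$ and $5\nmid|H|$. So $5$ divides $|T|$, as in (f).

If $n=9$, then $|H|\in\{504,1512\}$ and $PSL(2,8)\times T\le G$. For $t=4$, the group $T\cap\Sym_5$ has order divisible by $10$. It therefore contains a double transposition, which is matched by an involution of $PSL(2,8)$. So $t=3$, and $T\le\Sym_6$ has order $120$ or $40$. The latter is impossible, so $T$ is $PGL(2,5)$ or a point stabilizer. But $PGL(2,5)$ has an element of type $3^2$, matched by one of type $3^3$. Hence $w\ge5$, as in (e).

If $n=10$, then $t=3$ and $|H|\in\{720,1440\}$. So $|T|\in\{840,420\}$, contrary to Lemma \ref{35}.

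If $H=M_n$ with $n\in\{11,12\}$, then $|T|=7!/\kappa!$. This contradicts Lemma \ref{35} unless $\kappa=(5)$. In that case $H=M_{12}$, and $T\le\Sym_7$ has order $42$, so $T=AGL(1,7)$. An element of order $3$ in a three-point stabilizer of $M_{12}$ has type $3^31^3$. It matches an element of type $3^21$ in $T$, and Lemma \ref{proj}(ii) gives a contradiction.

Otherwise $n=12$, $t=3$, and $H$ is $PSL(2,11)$, $PGL(2,11)$ or $M_{11}$. The first two would give $T$ index $3$ or $6$ in $\Sym_9$, which is impossible. For $M_{11}$ we have $|T|=10080$, so $M_{11}\times A_7\le G$ by Lemmas \ref{35} and \ref{proj}(ii). A three-point stabilizer in $M_{11}$ has order $6$. Its elements of order $3$ have at most three $3$-cycles, so they match elements of $A_7$. This last contradiction shows that the list is complete.

\subsection{Construction of the regular groups}
We now exhibit a regular group for each listed case with $m\ge3$.

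In (a), take $\Sym_n$ or $A_n$. In (b), take a sharply $2$-, $3$-, $4$- or $5$-transitive group. For $(q-2,2,1)$ in (c), take $PSL(2,q)$, whose point stabilizer $\{x\mapsto a^2x+b\}$ is regular on the $2$-subsets of $\mathbb F_q$.

In (d), $PSL(2,8)$ and $P\Gamma L(2,32)$ are regular for $(5,3,1)$ and $(29,3,1)$ by \cite[\S4.5]{SLCLS}. For $(5,2,1,1)$ take $P\Gamma L(2,8)$, of order $1512=9!/(5!\,2!)$. Its two-point stabilizers have odd order, so an element fixing a vertex fixes four symbols, and is trivial.

In (e), merging $a=2,3,5,29,29$ unit boxes turns the five shapes into $(5,2,1,1)$, $(29,3,1)$, $(5,3,1)$, $(29,3)$, $(29,3,1)$, respectively. Each of these has a regular group $H\le\Sym_n$; for $(29,3)$ it is $A\Gamma L(1,32)$. Choose the merged boxes so that their symmetric group lies in $K$. Then, as in \cite{SLCLS}, $H\times\Sym_a$ is transitive and has the right order.

In (f), take $AGL(3,2)\times\langle\nu\rangle$ with $\nu\in K$ of order $5$. Its order is $8!/3!$. As $5\nmid|AGL(3,2)|$, a vertex stabilizer lies in $AGL(3,2)$. It fixes five points of $\mathbb F_2^3$, which span the affine space, so it is trivial. \qed

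\section{Proof of Theorem \ref{general}}
In this section $n\ge13$ and $n>2k$, so $n-k\ge7$. Let $\Omega$ be the set of $k$-permutations, and regard $S=\Sym_n$ as a permutation group on $\Omega$. Write $\underline u$ for the set of symbols of $u\in\Omega$. For $C\subseteq[n]$, let $S_{(C)}$ and $A_{(C)}$ be the symmetric and alternating groups on $[n]\setminus C$. The group induced by $N$ on an invariant set $B$ is $N^B$, and the kernel is $N_{(B)}$. We use three standard facts.
\begin{itemize}
\item[(F1)] Alternating groups on two intersecting sets, each of size at least $3$, generate the alternating group on the union.
\item[(F2)] If several normal subgroups each map onto a given perfect quotient, then so does their intersection, since it contains their iterated commutator.
\item[(F3)] A perfect group acting on a finite nonabelian simple group acts by inner automorphisms. This follows from the Schreier conjecture, a consequence of the classification.
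\end{itemize}

\subsection{Blocks and their cores}
By a \emph{system} we mean an $S$-invariant partition of $\Omega$. Let $B$ be one of its blocks and $u\in B$. The setwise stabilizer $S_B$ contains $S_{(\underline u)}$. So the transpositions in $S_B$ generate a direct product of symmetric groups, exactly one of which has degree greater than $n/2$. Call this factor $S_{(C)}$ and put $\core(B)=C$. Then
\[
\core(B)\subseteq\underline u,\qquad S_{(\core(B))}\le S_B,\qquad \core(\mu B)=\mu\,\core(B)\quad(\mu\in S).
\]
In particular, all cores in a system have the same size. If $B'\subseteq B$ is a block of a finer system, then $\core(B')\supseteq\core(B)$.

\begin{lemma}\label{section}
Let $B$ be a block with core $C$, and let $Q$ be the set of blocks of a finer system that lie in $B$. Let $M$ be a transitive permutation group on $Q$ which is a direct power of a simple group and is normalized by $S_{(C)}^Q$. Then $A_{(C)}^Q\le M$.
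\end{lemma}
\begin{proof}
Put $n'=n-|C|$, and let the finer cores have size $|C|+\ell$. If $\ell=0$, then $S_{(C)}$ is trivial on $Q$, so assume $\ell\ge1$. The map $D\mapsto\core(D)\setminus C$ sends $Q$ equivariantly onto the $\ell$-subsets of $[n]\setminus C$. Hence $S_{(C)}$ is faithful on $Q$, and $\binom{n'}\ell$ divides $|Q|$. A transposition $\tau\in S_{(C)}$ fixes every block whose core it avoids. As $n'>2\ell$, the proportion of $Q$ fixed by $\tau$ is at least
\begin{equation}\label{quarter}
\frac{(n'-\ell)(n'-\ell-1)}{n'(n'-1)}>\frac14 .
\end{equation}

Suppose $M$ is abelian, hence regular of prime power order. A prime power dividing $\binom{n'}\ell$ is at most $n'$, so $\ell=1$. Then $\tau$ fixes exactly $(1-2/n')|Q|$ points. But this number equals $|C_M(\tau)|$, which divides $|Q|$. This is impossible as $n'\ge7$.

So the simple factors of $M$ are nonabelian. Let $F$ be one, and put $F'=\tau F\tau$. By \eqref{quarter}, $\tau$ fixes more than a quarter of some $F$-orbit $O$. These fixed points lie in $O\cap\tau O$. That set is a block of imprimitivity for $M$, since $\tau O$ is an $F'$-orbit. As $F$ has no subgroup of index $2$ or $3$, we get $O=\tau O$. By transitivity of $M$, the factors $F$ and $F'$ have the same orbits. Three distinct factors cannot share an orbit: the second and third would both induce the centralizer of the first, and so be abelian. Hence $S_{(C)}$ has orbits of size at most two on the factors, and $A_{(C)}$ normalizes each factor.

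By (F3), $A_{(C)}^Q\le M\times Z$, where $Z$ is the centralizer of $M$ in the symmetric group on $Q$. The group $Z$ is semiregular. If the projection of $A_{(C)}$ to $Z$ were nontrivial, it would be an isomorphism onto a semiregular group $A^*$, compatible with conjugation by $\tau$. On each $A^*$-orbit, $\tau$ would then fix a proportion $0$ or $1/|A^*:C_{A^*}(\tau)|=1/\binom{n'}2$ of the points. This contradicts \eqref{quarter}.
\end{proof}

\subsection{Groups normalized by $\Sym_n$}
Let $N$ be any permutation group on $\Omega$ normalized by $S$. Its orbits form a system.

\begin{lemma}\label{inner}
If $B$ is an $N$-orbit with core $C$, then $A_{(C)}^B\le N^B$.
\end{lemma}
\begin{proof}
Suppose not, and put $A=A_{(C)}$. Since $A$ is simple, $E=N^BA^B$ is a semidirect product. Let $\pi:E\to A$ be the projection, with kernel $N^B$. Choose a maximal chain $\mathcal B_0,\mathcal B_1,\dots$ of $NS$-invariant partitions, descending from the $N$-orbits to the singletons. Let $E_i$ be the kernel of $E$ on the blocks of $\mathcal B_i$ in $B$. For some $i$ we have $\pi(E_i)=A$ and $\pi(E_{i+1})=1$.

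For a block $D\in\mathcal B_i$ in $B$, let $Q_D$ be the set of blocks of $\mathcal B_{i+1}$ in $D$, and let $R_D$ be the kernel of $E_i$ on $Q_D$. The groups $R_D$ are normal in $E_i$ and conjugate under $N^B$, so they have the same image under $\pi$. Their intersection is $E_{i+1}$. By (F2), $\pi(R_D)=1$.

Fix $D$. By maximality of the chain, $(NS)_D$ is primitive on $Q_D$. The group induced by $N_D$ is transitive and normal, so it contains a minimal normal subgroup $M$ of this primitive group. Apply Lemma \ref{section} to $M$ and take a $3$-cycle $a\in A_{(\core(D))}\le A$. There is $g\in N_D$ such that $z=(ag^{-1})^B$ acts trivially on $Q_D$. Then $[z,E_i]\le R_D$. So $\pi(z)=a$ centralizes $\pi(E_i)=A$, a contradiction.
\end{proof}

The next proposition is the main step. It says that $N$ can separate all the symbols that lie outside the cores.

\begin{proposition}\label{indep}
Let $u,v\in\Omega$ lie in $N$-orbits with different cores $C_u,C_v$. Then $\underline{gu}\cap\underline{gv}=C_u\cap C_v$ for some $g\in N$.
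\end{proposition}
\begin{proof}
Let $j\ge1$ be the size of the cores. If $j=k$, take $g=1$, so assume $j<k$. Replace $N$ by a subgroup that is minimal subject to being normalized by $S$ and having orbits with cores of size $j$. This does not change $C_u$ or $C_v$. Put
\[
N_0=\bigcap N_{(B)}N_{(B')},
\]
where $B,B'$ run over all pairs of $N$-orbits with different cores. It suffices to prove $N_0=N$. Indeed, $N$ is then transitive on $Nu\times Nv$. These two orbits are invariant under $S_{(C_u)}$ and $S_{(C_v)}$, respectively. As $n\ge2k$, they contain vertices whose common symbols are exactly $C_u\cap C_v$.

Suppose $N_0<N$. Choose a chief factor $N/N_1$ of $NS$ with $N_0\le N_1$. By minimality, the $N_1$-orbits have cores of size $j'>j$. Fix an $N$-orbit $B$ with core $C$, let $Q$ be the set of $N_1$-orbits in $B$, and put $M=N^Q$. This is a quotient of $N/N_1$. By Lemma \ref{section} it contains $A_{(C)}^Q\cong A_{(C)}$. Hence $N/N_1$ is a direct product of nonabelian simple factors, which $S$ permutes transitively.

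\smallskip\noindent\emph{Claim}: every factor is normalized by $A_{(I)}$ for some set $I$ with $|I|<j$.

\smallskip\noindent\emph{Proof of claim}: for any $N$-orbit $B'$, Lemma \ref{inner} shows that $A_{(\core(B'))}$ acts on $N/N_{(B')}$ by inner automorphisms. So it normalizes each factor of $N/N_1$ that is not contained in the image of $N_{(B')}$. Since $N_0\le N_1$, (F2) gives orbits $B_1,B_2$ with different cores such that $N_{(B_1)}N_{(B_2)}$ does not map onto $N/N_1$. A factor outside its image is normalized by both $A_{(\core(B_1))}$ and $A_{(\core(B_2))}$. By (F1) we may take $I=\core(B_1)\cap\core(B_2)$ for this factor. The claim follows by conjugation.
\smallskip

Write $M=F_1\times\dots\times F_p$, where the $F_i$ are the factors acting nontrivially on $Q$. They are not in the image of $N_{(B)}$, so $A_{(C)}$ normalizes them. Put $U=[n]\setminus C$. By the claim and (F1), $F_i$ is normalized by $\Alt(U\cup\{b_i\})$ for some $b_i\in C$. By (F3) we obtain homomorphisms $\Alt(U\cup\{b_i\})\to F_i$. Renaming each $b_i$ as a single new letter $*$, we combine them into a homomorphism
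\[
\psi:\Alt(U\cup\{*\})\longrightarrow M .
\]
For $a\in\Alt(U)$, the elements $\psi(a)$ and $a^Q$ of $M$ induce the same automorphism of $M$, so they are equal. Thus the action of $\Alt(U)$ on $Q$ extends to $\Alt(U\cup\{*\})$.

We show that no such extension exists. Each $D\in Q$ is fixed by $\Alt(U_D)$, where $U_D=[n]\setminus\core(D)$ has size $n-j'$. Translating by $\Alt(U\cup\{*\})$, we find $D\in Q$ fixed by $\Alt(V)$ with $*\in V$ and $|V|=n-j'$. The sets $V$ and $U_D$ meet, because $2(n-j')>n\ge|U|+1$. By (F1), $D$ is fixed by the alternating group on $n-j'+1$ letters. Translating again, we find $D'\in Q$ fixed by the alternating group on $n-j'+1$ letters of $U$. This group must preserve $\core(D')$. That is impossible, since $\core(D')$ and its complement both have at most $n-j'$ elements.
\end{proof}

\subsection{Completion of the proof}
(i) Put $X=\Aut(\Gamma)$, and let $G\le X$ be vertex-transitive. Let $N$ be maximal among the intransitive normal subgroups of $X$, and let $\mathcal B$ be its system of orbits, with cores of size $j$. Then $j\ge1$, and $\bar X=X/N$ is faithful and quasiprimitive on $\mathcal B$. The group $S$ embeds in $\bar X$, and $A_n$ is transitive and nonregular on $\mathcal B$. The image $\bar G$ of $G$ is also transitive. We go through the three cases of Lemma \ref{xia}.

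Suppose the socle is $\Alt(\mathcal B)$. Some edge joins two different blocks, so any two blocks are joined by an edge. Take two with disjoint cores. Proposition \ref{indep} yields an edge whose ends have no common symbol, contrary to $c\ge1$.

Suppose the socle is $A_n$, so that $\bar X=S$. Then $\bar G$ is transitive on the cores, that is, $j$-homogeneous. Since $\Gamma$ is connected, some edge joins blocks with different cores. Proposition \ref{indep} gives $c\le j-1$. By Lemma \ref{hom}, $\bar G$ is $(c+1)$-homogeneous, and its order divides $|G|$.

Suppose the socle is $A_{n+r}$. A proper subgroup of $A_n$ of index at most $n+5$ is a point stabilizer \cite[\S5.2]{DM}, so $A_n$ acts naturally on $n$ of the $n+r$ letters and fixes the rest. For $B\in\mathcal B$, the group $\bar X_B$ therefore contains a $3$-cycle. It is $r$-transitive on the letters and does not contain $A_{n+r}$. So it is imprimitive and $r=1$. Applying Lemma \ref{fact} to $\bar X=\bar G\bar X_B$, we see that $\bar G$ contains a copy of $A_n$. Thus $|G|$ is divisible by the order of the $(c+1)$-homogeneous group $A_n$.

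\smallskip
(ii) Necessity follows from (i). For sufficiency we use a construction of Sabidussi \cite{S64}. Let a group $G$ act transitively on a connected graph $\Sigma$, and fix a vertex $x$. Joining $g,g'\in G$ when $gx$ and $g'x$ are adjacent gives a Cayley graph. It is the \emph{blow-up} of $\Sigma$ on $|G|$ vertices, in which the vertices of $\Sigma$ become independent sets of equal size and its edges become complete bipartite graphs.

Let $H$ be $(c+1)$-homogeneous of order dividing $P(n,k)$. Join $u,v\in\Omega$ when $\{u_1,\dots,u_{c+1}\}$ and $\{v_1,\dots,v_{c+1}\}$ have exactly $c$ common elements. This graph is connected, invariant and has overlap $c$. It is a blow-up of the Johnson graph on $(c+1)$-subsets, so it is a Cayley graph of the product of $H$ with a cyclic group of order $P(n,k)/|H|$. \qed

\begin{remark}\label{sharp}\rm
Theorem \ref{general} fails for $n=2k$. Join $u$ and $v$ unless $\underline u$ and $\underline v$ are equal or disjoint. This graph has overlap $1$, and it is Cayley because it is complete multipartite with equal parts. Yet for $n=34$, for instance, every $2$-homogeneous group contains $A_n$.

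Beyond the range $n>2k$ the theorem can fail even for $c=k-1$. Let $n=3m$ and $k=n-3$. The group $A_{n-1}\times\mathbb Z/m\mathbb Z$ is transitive on $\Gamma(K_m,(3^m))$ and has order $n!/6=P(n,k)$. Cut each $k$-permutation into consecutive triples, and let the unused symbols form the last triple. This realizes the corresponding blow-up as a connected invariant Cayley graph with overlap $k-1$. For $n=15$, every $k$-homogeneous group contains $A_n$.
\end{remark}

\section{Proof of Theorem \ref{deficiency}}
A $k$-transitive group is vertex-transitive on any invariant graph, so $d\le\sigma(n,k)\le(n-k)!/2$ throughout. We also note a consequence of Lemmas \ref{hom} and \ref{trans}:
\begin{itemize}
\item[$(*)$] if $2\le k\le n/2$ and some $k$-homogeneous group of degree $n$ is not $k$-transitive, then $\sigma(n,k)=1$ or $(n,k)\in\{(9,4),(33,4)\}$.
\end{itemize}

(i) The four exceptional graphs are Cayley by \cite{SLCLS}. For any other pair, suppose a vertex-transitive group $G$ has stabilizers of order $e<\sigma(n,k)$. Then $\sigma(n,k)>1$, so $s=n-k\ge3$. By Theorem \ref{aut}, $G\le\Sym_n\times\Sym_{k-1}$. Its projection $H$ is too small to be $k$-transitive, but is transitive on ordered partitions of shape $(s,k-1,1)$. By $(*)$ we have $s<n/2$.

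As $H$ is $s$-homogeneous and $(s+1)$-homogeneous, Lemmas \ref{hom} and \ref{trans} give $s\le4$, and either $n\in\{9,33\}$ or $H=M_n$ with $n\in\{11,12,23,24\}$. In the first case the only nonexceptional possibility is $n=9$, $s=4$. This fails because the number of ordered partitions, $630$, does not divide $1512$. In the second case,
\[
|T|=\frac{e}{s!}\cdot\frac{n!}{|M_n|},\qquad \frac e{s!}<\frac12 .
\]
For $n=11,12$, this is a multiple of $35$ smaller than $|A_7|$, contrary to Lemma \ref{35}. For $n=23,24$, it is a multiple of $13\cdot19$ smaller than $|A_{19}|$. But then $T\le\Sym_{20}$ is primitive on an orbit of size $19$ or $20$ and contains a $13$-cycle, contrary to Jordan's theorem.

\smallskip
(ii) Let $G$ be vertex-transitive on $\Gamma$. By Theorem \ref{general}, $|G|\ge|H|$ for some $(c+1)$-homogeneous $H\le\Sym_n$. If $c=k-1$ and $(n,k)\ne(33,4)$, then $(*)$ gives $|G|\ge\sigma(n,k)P(n,k)$, and we apply (i). If $c\ge3$ and $n\notin\{23,24,33\}$, then $H$ is $4$-homogeneous and so contains $A_n$. Hence $|G|\ge n!/2$. \qed

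\begin{thebibliography}{99}
\bibitem{AAC} J. Andr\'e, J. Ara\'ujo and P. J. Cameron, The classification of partition homogeneous groups with applications to semigroup theory, J. Algebra 452 (2016), 288--310.
\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.
\bibitem{DoM} E. Dobson and A. Malni\v c, Groups that are transitive on all partitions of a given shape, J. Algebraic Combin. 42 (2015), 605--617.
\bibitem{Ga} A. Ganesan, Automorphism groups of Cayley graphs generated by connected transposition sets, Discrete Math. 313 (2013), 2482--2485.
\bibitem{GM} D. Gijswijt and F. de Meijer, Automorphism groups of Cayley graphs generated by general transposition sets, Electron. J. Combin. 31(3) (2024), P3.27.
\bibitem{G} C. D. Godsil, More odd graph theory, Discrete Math. 32 (1980), 205--207.
\bibitem{JJ} G. A. Jones and R. Jajcay, Cayley properties of merged Johnson graphs, J. Algebraic Combin. 44 (2016); arXiv:1509.03125.
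\bibitem{K} W. M. Kantor, $k$-homogeneous groups, Math. Z. 124 (1972), 261--265.
\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, Mem. Amer. Math. Soc. 86 (1990), no.~432.
\bibitem{LW} D. Livingstone and A. Wagner, Transitivity of finite permutation groups on unordered sets, Math. Z. 90 (1965), 393--403.
\bibitem{S58} G. Sabidussi, On a class of fixed-point-free graphs, Proc. Amer. Math. Soc. 9 (1958), 800--804.
\bibitem{S64} G. Sabidussi, Vertex-transitive graphs, Monatsh. Math. 68 (1964), 426--438.
\bibitem{SLCLS} K. Sweet, L. Li, E. Cheng, L. Lipt\'ak and D. E. Steffy, A complete classification of which $(n,k)$-star graphs are Cayley graphs, Graphs Combin. 34 (2018); arXiv:1703.06111.
\bibitem{W} H. Whitney, Congruent graphs and the connectivity of graphs, Amer. J. Math. 54 (1932), 150--168.
\bibitem{X} B. Xia, Quasiprimitive groups containing a transitive alternating group, J. Algebra 490 (2017); arXiv:1508.07706.
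\bibitem{YFZG} F.-G. Yin, Y.-Q. Feng, J.-X. Zhou and Y.-H. Guo, The symmetry property of $(n,k)$-arrangement graph, J. Graph Theory 98 (2021).
\end{thebibliography}

\end{document}
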